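\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{es}[Def]{Example}
\newtheorem{ese}[Def]{Examples}
\newtheorem{as}[Def]{Assumption}
\theoremstyle{remark}
\newtheorem{obs}[Def]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[Def]{Proposition}
\newtheorem{lema}[Def]{Lemma}
\newtheorem{cor}[Def]{Corollary}
\newtheorem{teo}[Def]{Theorem}
\newtheorem*{teoA}{Theorem~\ref{kelly}}
\newtheorem*{teoB}{Theorem~\ref{fixed}}
\newtheorem*{teoC}{Theorem~\ref{free}}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\J}{\mathcal J}
\newcommand{\T}{\mathcal T}
\newcommand{\V}{\mathcal V}
\newcommand{\PC}{\widehat{\mathcal C}}
\newcommand{\op}{^{\textnormal{op}}}
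\newcommand{\Flat}{\operatorname{Flat}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Emb}{\operatorname{Emb}}
\newcommand{\Low}{\operatorname{Low}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\cA}{\textnormal{(A$_\alpha$)}}
\newcommand{\cB}{\textnormal{(B$_\alpha$)}}

\title{Flat colimits and conical accessibility in the enriched context}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Accessible $\V$-categories can be defined using either flat weighted colimits or conical filtered ones, and we study when the two definitions agree. We obtain: (1) a necessary and sufficient condition on an arbitrary locally presentable base for every flat weight to be a filtered colimit of representables, which solves a problem going back to Kelly, (2) a negative answer to the question of Lack and Tendas whether $\alpha$-accessibility implies conical $\alpha$-accessibility, together with a description of the Grothendieck toposes over which it does for large $\alpha$, and (3) a characterization of the toposes over which accessibility is conical accessibility plus Cauchy completeness.
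\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Enriched accessible categories were introduced by Borceux, Quinteiro, and Rosick\'y \cite{BQ96,BQR98} as the free cocompletions of small $\V$-categories under $\alpha$-flat colimits. They are exactly the $\V$-categories of models of sketches, and their theory has been extended from the $\alpha$-small weights to arbitrary sound classes in \cite{LT23,Ten24}, following \cite{ABLR02}. In applications such as \cite{Bou21,BLV23} one meets instead the {\em conically accessible} $\V$-categories, which are freely generated under ordinary $\alpha$-filtered colimits. For cocomplete $\V$-categories the distinction disappears, see \cite{BQR98} and \cite[Section~3.3]{Ten24}. In general it depends on how far flat weights are from being filtered colimits of representables.

Kelly asked in 1982 whether they always are such colimits \cite[Section~6]{Kel82b}. This fails for abelian groups \cite{BQR98}, so the problem is to find the bases for which it holds. The main progress is due to Lack and Tendas \cite{LT22}. Writing $\Gamma=\V_0(I,-)$, they prove that the answer is positive when:
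\begin{enumerate}
\item[(a)] $\colim\Gamma H\to\Gamma(\colim H)$ is surjective for every small diagram $H$ in $\V_0$;
\item[(b)] $\Gamma Q\times\Gamma P\to\Gamma(Q\otimes P)$ is surjective for all $Q,P\in\V$.
\end{enumerate}
They also give conditions under which it is positive up to Cauchy completion. They regard the general problem as probably out of reach, and single out Grothendieck toposes as the one example of Kelly's that their methods do not cover.

Here we solve Kelly's problem for every locally presentable base, and we settle the finer comparisons between the two notions of accessibility for every Grothendieck topos. The paper has three parts.

\vspace{7pt}
\noindent{\bf\underline{Part 1}.}
In Section~\ref{general} the base is arbitrary. Conditions (a) and (b) each ask that a single point $I\to E$ can be lifted or decomposed. The right conditions, \cA\ and \cB\ of Definition~\ref{AB}, start from a sequence of $\alpha$ such points and ask only that their tensor product can be lifted or decomposed at one place. This is similar in spirit to the T-nilpotence in Bass's description of the rings over which flat modules are projective \cite{Bas60}.

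\begin{teoA}
Let $\V$ be locally $\alpha$-presentable as a closed category. The following are equivalent:
\begin{enumerate}
\item every $\alpha$-flat weight is an $\alpha$-filtered colimit of representables;
\item a $\V$-category is $\alpha$-accessible if and only if it is conically $\alpha$-accessible;
\item every conically $\alpha$-accessible $\V$-category has $\alpha$-flat colimits;
\item $\V$ satisfies \cA\ and \cB.
\end{enumerate}
\end{teoA}

If the unit is terminal, in particular if $\V$ is cartesian closed, it follows that the sufficient conditions (a) and (b) are also necessary (Corollary~\ref{terminal}). For general bases they are not (Example~\ref{quantale}).

\vspace{7pt}
\noindent{\bf\underline{Part 2}.}
Section~\ref{topos} concerns the comparison up to Cauchy completion. It is shown in \cite[Section~5]{LT22} that, over $G$-sets for a non-trivial finite group $G$, a Cauchy complete and conically $\alpha$-accessible $\V$-category need not be $\alpha$-accessible. In the other direction, whether $\alpha$-accessibility implies conical $\alpha$-accessibility is left open, for all bases, at the end of \cite[Section~2]{LT22}.

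\begin{teoB}
Let $\V$ be a Grothendieck topos which is locally $\alpha$-presentable as a closed category and has fewer than $\alpha$ subterminal objects. The following are equivalent:
\begin{enumerate}
\item the terminal object is projective;
\item every $\alpha$-flat weight is an $\alpha$-filtered colimit of Cauchy weights;
\item a $\V$-category is $\alpha$-accessible if and only if it is Cauchy complete and conically $\alpha$-accessible;
\item every $\alpha$-accessible $\V$-category is conically $\alpha$-accessible.
\end{enumerate}
\end{teoB}

The open question therefore has a negative answer, already for $G$-sets and for every $\alpha$.

\vspace{7pt}
\noindent{\bf\underline{Part 3}.}
A counterexample at one index may still be accessible for a larger one. One could thus hope that the two theories agree, up to Cauchy completeness, once the index is allowed to grow. In Section~\ref{raising} we determine the toposes for which this is so.

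\begin{teoC}
The following are equivalent for a Grothendieck topos $\V$:
\begin{enumerate}
\item for every epimorphism $U\to1$, the complemented subobjects of $1$ over which $U$ has a section cover $1$;
\item for all large enough $\alpha$, every $\alpha$-flat weight is a Cauchy colimit of $\alpha$-filtered colimits of Cauchy weights;
\item a $\V$-category is accessible if and only if it is Cauchy complete and conically accessible.
\end{enumerate}
\end{teoC}

When (1) fails, we construct a single Cauchy complete and conically accessible $\V$-category which lacks $\alpha$-flat colimits for every $\alpha$. To our knowledge no such example was known over any base. There is one over $G$-sets, over directed graphs, and over sheaves on the real line.

We do not know how to extend Theorem~\ref{free} to arbitrary bases. Appendix~\ref{DG} shows that linear bases behave differently: its conditions (2) and (3) hold for DG-categories and for the linear representations of a finite group.

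\section{Background}\label{background}

Our notation for enriched categories is that of \cite{Kel82a}. The base $\V=(\V_0,\otimes,I)$ is symmetric monoidal closed and locally $\lambda$-presentable as a closed category \cite{Kel82b}, and $\alpha\geq\lambda$ is a regular cardinal. A {\em point} of $E\in\V$ is a morphism $I\to E$. Filtered colimits are always conical.

For a small $\V$-category $\C$ we write $\PC=[\C\op,\V]$, with Yoneda embedding $Y$. By \cite{Kel82b}, the $\alpha$-presentable objects of $\PC$ are the same in the enriched and in the ordinary sense, and they form the closure of the representables under $\alpha$-small colimits. Every $M\in\PC$ is the $\alpha$-filtered colimit of the $\alpha$-presentable objects mapping to it.

A weight $M\in\PC$ is {\em $\alpha$-flat} if $M*-\colon[\C,\V]\to\V$ preserves $\alpha$-small limits, and {\em Cauchy} if $\PC(M,-)$ is cocontinuous. Colimits weighted by Cauchy weights are preserved by all $\V$-functors, and the Cauchy weights on $\C$ form a small $\V$-category \cite{Joh89}. The $\alpha$-flat weights span a full subcategory $\Flat_\alpha(\C)$ which is closed under $\alpha$-flat colimits; these include the Cauchy and the $\alpha$-filtered ones. We write $\Ind_\alpha(\C)$ for the closure of the representables under $\alpha$-filtered colimits.

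\begin{Def}[\cite{BQR98,LT22}]
A $\V$-category is {\em $\alpha$-accessible} if it is equivalent to some $\Flat_\alpha(\C)$, and {\em conically $\alpha$-accessible} if it is equivalent to some $\Ind_\alpha(\C)$. It is {\em (conically) accessible} if this holds for some $\alpha$.
\end{Def}

Call $A\in\A$ {\em conically $\alpha$-presentable} if $\A(A,-)$ preserves $\alpha$-filtered colimits. Then $\A$ is conically $\alpha$-accessible if and only if it has $\alpha$-filtered colimits and every object is such a colimit of objects from a fixed set of conically $\alpha$-presentable ones. We use two facts from \cite[Section~3]{LT23}: an accessible $\V$-category is Cauchy complete and conically accessible, and a conically accessible one is conically $\alpha$-accessible for arbitrarily large $\alpha$.

The following criterion is well known; for modules see \cite{Laz69,Len83}.

\begin{lema}\label{factor}
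Let $\G$ be a set of $\alpha$-presentable objects of $\PC$. Then $M$ is an $\alpha$-filtered colimit of objects of $\G$ if and only if every morphism $X\to M$, with $X$ $\alpha$-presentable, factors through an object of $\G$.
\end{lema}
\begin{proof}
Necessity is clear. Conversely, the objects of $\G$ over $M$ span a full subcategory of the $\alpha$-filtered category of all $\alpha$-presentable objects over $M$. Every object maps into this subcategory, so it is $\alpha$-filtered and final.
\end{proof}

In particular $M\in\Ind_\alpha(\C)$ if and only if all such morphisms factor through representables.

\begin{lema}\label{recognition}
Suppose that every $\alpha$-flat weight is a Cauchy colimit of $\alpha$-filtered colimits of Cauchy weights. Then every Cauchy complete and conically $\alpha$-accessible $\V$-category is $\alpha$-accessible.
\end{lema}
\begin{proof}
If $\Ind_\alpha(\C)$ is Cauchy complete, then it is closed in $\PC$ under Cauchy colimits as well as $\alpha$-filtered ones. Hence it equals $\Flat_\alpha(\C)$.
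\end{proof}

For $X\in\PC$ put $X^\vee=\PC(X,Y-)\colon\C\to\V$. Composition induces
$$\nu_{X,Z}\colon Z*X^\vee=\int^{C}X^\vee(C)\otimes Z(C)\longrightarrow\PC(X,Z),$$
and $X$ is Cauchy if and only if $\nu_{X,X}$ is invertible \cite[Proposition~6.14]{KS05}. The next notion is the analogue for presheaves of the nuclear morphisms of \cite{HR89}.

\begin{Def}
A morphism $f\colon X\to Z$ in $\PC$ is {\em trace class} if it is the image under $\nu_{X,Z}$ of a point of $Z*X^\vee$. We call such a point a {\em witness} for $f$.
\end{Def}

\begin{lema}\label{trace}$ $
\begin{enumerate}
\item If $M$ is $\alpha$-flat and $X$ is $\alpha$-presentable, then $\nu_{X,M}$ is invertible. In particular every $X\to M$ is trace class.
\item Let $M=\colim X_i$ be an $\alpha$-filtered colimit in which, for each $i$, some transition map $X_i\to X_j$ is trace class. Then $M$ is $\alpha$-flat.
\end{enumerate}
\end{lema}
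\begin{proof}
(1). The map $\nu_{X,M}$ is invertible for representable $X$, and its domain and codomain send $\alpha$-small colimits in $X$ to limits.

(2). Let $\{W,H\}$ be an $\alpha$-small limit in $[\C,\V]$, with comparison maps $\phi_X\colon X*\{W,H\}\to\{W,X*H\}$. For $G\in[\C,\V]$, the action of $-*G$ on homs gives maps $X^\vee(C)\otimes(X*G)\to G(C)$, natural in $C$ and $G$. These induce $X^\vee\otimes\{W,X*H\}\to\{W,H\}$ and hence, on applying $Z*-$, a map
$$(Z*X^\vee)\otimes\{W,X*H\}\longrightarrow Z*\{W,H\}.$$
A witness for $f\colon X\to Z$ thus gives $d\colon\{W,X*H\}\to Z*\{W,H\}$ with $d\phi_X=f*\{W,H\}$ and $\phi_Zd=\{W,f*H\}$. It follows that $(\phi_{X_i})_i$ is an isomorphism of ind-objects, so its colimit is invertible. That colimit is $\phi_M$, because $\alpha$-filtered colimits commute with $\{W,-\}$.
\end{proof}

\section{Flatness over a general base}\label{general}

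\subsection{The two conditions}

Let $(E_i)_{i<\alpha}$ be objects of $\V$ with points $\eta_i\colon I\to E_i$. For $S\subseteq\alpha$ put
$$E_S=\colim_{F\subseteq S\textnormal{ finite}}\ \bigotimes_{i\in F}E_i,$$
where the transition maps insert the points $\eta_i$. This is again a pointed object, and $E_{S\cup S'}\cong E_S\otimes E_{S'}$ when $S$ and $S'$ are disjoint. We use interval notation for $S$, and write $(E_\infty,\eta_\infty)$ for the pointed object given by $S=\alpha$. Thus $E_\infty\cong E_{<j}\otimes E_j\otimes E_{>j}$ for each $j<\alpha$.

\begin{Def}\label{AB}
We consider the following conditions on $\V$.
\begin{enumerate}
\item[\cA] Given small diagrams $H_i\colon\T_i\to\V_0$ and points $\eta_i$ of $E_i=\colim H_i$, for $i<\alpha$, there are $j<\alpha$ and $t\in\T_j$ such that $\eta_\infty$ lifts to $E_{<j}\otimes H_j(t)\otimes E_{>j}$.
\item[\cB] Given objects $Q_i,P_i$ and points $\eta_i$ of $E_i=Q_i\otimes P_i$, for $i<\alpha$, there are $j<\alpha$, a point $q$ of $E_{<j}\otimes Q_j$, and a point $p$ of $P_j\otimes E_{>j}$ such that $\eta_\infty=q\otimes p$.
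\end{enumerate}
\end{Def}

Conditions (a) and (b) of the Introduction imply these, with $j=0$. For $\alpha=\aleph_0$ only finite tensor products are involved, since $\eta_\infty$ can be replaced by $\eta_0\otimes\cdots\otimes\eta_m$ for a suitable $m$.

\begin{prop}\label{sufficient}
If \cA\ and \cB\ hold, then $\Flat_\alpha(\C)=\Ind_\alpha(\C)$ for every small $\C$.
\end{prop}
\begin{proof}
Let $M$ be $\alpha$-flat and let $f\colon X\to M$ have $\alpha$-presentable domain. By Lemma~\ref{factor} we must factor $f$ through a representable.

By Lemma~\ref{trace}, $f$ has a witness in $M*X^\vee$. Write $M$ as an $\alpha$-filtered colimit of $\alpha$-presentable objects. As $I$ is $\alpha$-presentable, the witness comes from some $X'*X^\vee$, and so $f$ factors as a trace class map $X\to X'$ followed by $X'\to M$. Iterating, and taking colimits at limit ordinals, we obtain a chain $(X_i)_{i<\alpha}$ of $\alpha$-presentable objects over $M$ with $X_0=X$, in which $X_i\to X_{i+1}$ has a witness $\eta_i$ in $E_i=X_{i+1}*X_i^\vee$. Put $X_\alpha=M$.

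Let $a\leq b\leq\alpha$ and let $F\subseteq[a,b)$ be finite. Composing the maps $E_i\to\PC(X_i,X_{i+1})$, for $i\in F$, with the transition maps between them gives $\bigotimes_{i\in F}E_i\to\PC(X_a,X_b)$. These maps are compatible with inserting the $\eta_i$, so they induce
\begin{equation}\label{eps}
\epsilon\colon E_{[a,b)}\longrightarrow\PC(X_a,X_b).
\end{equation}
The maps $\epsilon$ turn tensor products into composites, and $\epsilon\eta_\infty=f$.

The coend $E_i$ is the colimit of a diagram with objects $X_i^\vee(C)\otimes X_{i+1}(C)$ and $X_i^\vee(C)\otimes\C(C,C')\otimes X_{i+1}(C')$, in which each object of the second kind maps to one of the first. By \cA, the point $\eta_\infty$ therefore lifts to
$$E_{<j}\otimes X_j^\vee(C)\otimes X_{j+1}(C)\otimes E_{>j}$$
for some $j$ and $C$. Using \eqref{eps} on the two outer factors, we get a point of $X^\vee(C)\otimes M(C)$ whose image in $\PC(X,M)$ is $f$.

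So every morphism from an $\alpha$-presentable object to $M$ has a witness which comes from a single object of $\C$. We can then repeat the construction of the chain, this time with points $\eta_i$ of $E_i=X_i^\vee(C_i)\otimes X_{i+1}(C_i)$ for suitable objects $C_i$. By \cB\ we have $\eta_\infty=q\otimes p$ for points $q$ of $E_{<j}\otimes X_j^\vee(C_j)$ and $p$ of $X_{j+1}(C_j)\otimes E_{>j}$. Through \eqref{eps} these give morphisms $X\to YC_j$ and $YC_j\to M$ with composite $f$.
\end{proof}

\subsection{Characterization theorem}

For the converse we build a flat weight out of any sequence of pointed weighted colimits.

\begin{prop}\label{necessary}
If $\Flat_\alpha(\C)=\Ind_\alpha(\C)$ for every small $\C$, then \cA\ and \cB\ hold.
\end{prop}
\begin{proof}
For $i<\alpha$ let $\T_i$ be a small $\V$-category, let $P_i\colon\T_i\op\to\V$ and $Q_i\colon\T_i\to\V$ be $\V$-functors, and let $\eta_i$ be a point of $E_i=\int^tQ_i(t)\otimes P_i(t)$. We shall find $j<\alpha$, an object $t\in\T_j$, and points
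\begin{equation}\label{qp}
q\colon I\to E_{<j}\otimes Q_j(t),\qquad p\colon I\to P_j(t)\otimes E_{>j}
\end{equation}
such that $q\otimes p$ maps to $\eta_\infty$. Condition \cB\ is the case where each $\T_i$ is the unit $\V$-category. Condition \cA\ follows from the case where $\T_i$ is free on an ordinary category, $Q_i=H_i$, and $P_i$ is constant at $I$.

Let $\D$ have as objects the pairs $(i,s)$ with $s\in\T_i$, and put
$$\D((i,s),(j,t))=\begin{cases}P_i(s)\otimes E_{(i,j)}\otimes Q_j(t)&\textnormal{if }i<j,\\ \T_i(s,t)&\textnormal{if }i=j,\\ 0&\textnormal{if }i>j.\end{cases}$$
Composition uses that of the $\T_i$, their actions on $P_i$ and $Q_i$, and, for $i<j<k$, the map
$$E_{(i,j)}\otimes Q_j(t)\otimes P_j(t)\otimes E_{(j,k)}\longrightarrow E_{(i,j)}\otimes E_j\otimes E_{(j,k)}\cong E_{(i,k)}.$$
It is associative because the coprojections $Q_j(t)\otimes P_j(t)\to E_j$ are natural in $t$. The same formulas define $G\colon\D\to\V$ and, for $j\leq\alpha$, presheaves $X_j$ on $\D$, with
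$$G(i,s)=E_{<i}\otimes Q_i(s),\qquad X_j(i,s)=\begin{cases}P_i(s)\otimes E_{(i,j)}&\textnormal{if }i<j,\\0&\textnormal{if }i\geq j.\end{cases}$$
Inserting the points $\eta_i$ makes $(X_j)_{j<\alpha}$ a chain with colimit $M:=X_\alpha$.

We claim that $M$ is $\alpha$-flat. There is a morphism $X_j\otimes Q_j(t)\to Y(j,t)$ which is the identity at each $(i,s)$ with $i<j$. It transposes to a map $Q_j(t)\to X_j^\vee(j,t)$, natural in $t$. Since $X_{j+1}(j,t)=P_j(t)$, we obtain a map $E_j\to X_{j+1}*X_j^\vee$. Its composite with $\nu$ is the transpose of the morphism $X_j\otimes E_j\to X_{j+1}$ given by $E_{(i,j)}\otimes E_j\cong E_{(i,j+1)}$. So $\eta_j$ gives a witness for $X_j\to X_{j+1}$, and Lemma~\ref{trace} proves the claim.

The maps
$$G(j,t)\otimes M(j,t)=E_{<j}\otimes Q_j(t)\otimes P_j(t)\otimes E_{>j}\longrightarrow E_\infty$$
are natural in $(j,t)$, so they induce $\pi\colon M*G\to E_\infty$. This has a section, because $E_\infty$ is the coend of $G(0,t)\otimes M(0,t)$ over $\T_0$. Choose a point $w$ of $M*G$ with $\pi w=\eta_\infty$.

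By hypothesis $M$ is an $\alpha$-filtered colimit of representables $YD_k$, so $M*G$ is the $\alpha$-filtered colimit of the objects $GD_k$. Hence $w$ comes from a point $q$ of some $GD_k$. Write $D_k=(j,t)$ and let $p$ be the point of $M(j,t)$ given by the coprojection $YD_k\to M$. Then $q$ and $p$ are as in \eqref{qp}, and $q\otimes p$ maps to $\pi w=\eta_\infty$.
\end{proof}

\begin{teo}\label{kelly}
Let $\V$ be locally $\alpha$-presentable as a closed category. The following are equivalent:
\begin{enumerate}
\item every $\alpha$-flat weight is an $\alpha$-filtered colimit of representables;
\item a $\V$-category is $\alpha$-accessible if and only if it is conically $\alpha$-accessible;
\item every conically $\alpha$-accessible $\V$-category has $\alpha$-flat colimits;
\item $\V$ satisfies \cA\ and \cB.
\end{enumerate}
\end{teo}
\begin{proof}
$(1)\Leftrightarrow(4)$ is given by Propositions~\ref{sufficient} and~\ref{necessary}, while $(1)\Rightarrow(2)\Rightarrow(3)$ are immediate.

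$(3)\Rightarrow(1)$. First, the initial object of $\V$ has no point. Otherwise the identity of the unique weight on the empty $\V$-category would be trace class, and that weight would be $\alpha$-flat by Lemma~\ref{trace}. But the empty $\V$-category is conically $\alpha$-accessible and has no colimit with that weight.

Now let $M\in\PC$ be $\alpha$-flat. Form $\C'$ by adding to $\C$ two objects $Z_1,Z_2$, with $\C'(C,Z_k)=M(C)$ and $\C'(Z_k,Z_k)=I$, and with all other homs out of $Z_k$ equal to $0$. By (3), the inclusion $\C\to\Ind_\alpha(\C')$ has an $M$-weighted colimit $L$, with unit $u\colon M\to L|_\C$. Since $(YZ_k)|_\C=M$, the universal property of $L$ gives morphisms $r_k\colon L\to YZ_k$ such that $r_k|_\C\circ u=1_M$.

Write $L$ as an $\alpha$-filtered colimit of representables $YD_i$. Each $D_i$ has morphisms to both $Z_1$ and $Z_2$, so it lies in $\C$. Hence $L|_\C\in\Ind_\alpha(\C)$, and the same holds for its retract $M$ by Lemma~\ref{factor}.
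\end{proof}

\begin{cor}\label{terminal}
If $I$ is terminal, then the conditions of Theorem~\ref{kelly} hold if and only if \textnormal{(a)} and \textnormal{(b)} do. If $\V$ is cartesian closed, they hold if and only if \textnormal{(a)} does.
\end{cor}
\begin{proof}
We have noted that (a) and (b) imply \cA\ and \cB. Conversely, apply \cA\ or \cB\ to a constant family and compose with the unique maps $E_{<j}\to I$ and $E_{>j}\to I$. The induced map $E_\infty\to E_j$ sends $\eta_\infty$ to $\eta_j$, so we obtain (a) or (b). In the cartesian case (b) is automatic.
\end{proof}

For instance, the two notions of $\alpha$-accessibility differ, for every $\alpha\geq\lambda$, over complete metric spaces and over $\omega$-complete posets. In both bases the colimit of a chain can acquire new limit points, so (a) fails.

\begin{es}\label{quantale}
Condition (b) is not necessary in general. Let $B=\{1,b,c\}$ be the commutative monoid with $b^2=bc=c^2=c$, ordered by $1<c$ and $b<c$. Let $\V$ be the finite quantale of its downsets, so that an object has a point if and only if it contains $1$. Colimits are unions, so (a) holds. However (b) fails, because $\{b\}\otimes\{b\}=B$.

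Suppose that $1\in E_i=Q_i\otimes P_i$ for all $i<\alpha$. If some $Q_j$ and $P_j$ both contain $1$, then the conclusion of \cB\ holds at $j$. Otherwise every $E_i$ equals $B$. Then $E_0\otimes Q_1=B=P_1\otimes E_2$, and the conclusion holds at $j=1$. So $\V$ satisfies the conditions of Theorem~\ref{kelly}.
\end{es}

\begin{obs}
If $\V$ has a zero object then \cA\ fails for the empty diagram, and the empty weight is a counterexample to (1). To disregard this, restrict (1) to non-empty $\C$ and \cA\ to non-empty diagrams. The proofs of Propositions~\ref{sufficient} and~\ref{necessary} are unchanged. This version covers the example of pointed sets in \cite[Section~3]{LT22}.
\end{obs}

\section{Flatness over a topos}\label{topos}

\begin{as}
In this section and the next, $\V$ is a Grothendieck topos with its cartesian structure. We assume that $0\not\cong1$, since Theorems~\ref{fixed} and~\ref{free} are trivial otherwise.
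\end{as}

\subsection{Definitions and basic results}

For $S\in\V$, the pullback functor $\V\to\V/S$ preserves limits, colimits, and exponentials. It therefore sends $\V$-categories and presheaves to $\V/S$-enriched ones, and it commutes with weighted limits and colimits, with $(-)^\vee$, and with $\nu$. A statement holds {\em over $S$} if it holds after pulling back to $\V/S$. It holds {\em locally} if it holds over each member of a jointly epimorphic family $(S_k\to1)$. A locally invertible morphism is invertible. The {\em support} of an object is its image in $1$.

The next lemma is a form of the known relation between Cauchy completeness and descent \cite{Bun79,Wal81}.

\begin{lema}\label{local}$ $
\begin{enumerate}
\item A trace class morphism factors locally through representables.
\item Let $J\colon\B\hookrightarrow\PC$ be a small full subcategory. If $X\in\PC$ is locally a retract of objects of $\B$, then $X$ is a Cauchy colimit of objects of $\B$.
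\item A weight is Cauchy if and only if it is locally a retract of representables.
\end{enumerate}
\end{lema}
\begin{proof}
(1). Pull the epimorphism $\sum_CX^\vee(C)\times Z(C)\to Z*X^\vee$ back along a witness.

(2). Put $W=\PC(J-,X)$. The maps $\nu_{W,W}$ and $W*J\to X$ are invertible when $X$ lies in $\B$, and so also when it is a retract of an object of $\B$. Under our hypothesis they are thus locally invertible, and hence invertible.

(3). Apply (1) to the identity, and (2) with $J=Y$.
\end{proof}

All our counterexamples use the following weights.

\begin{Def}\label{chain}
Let $U\to1$ be an epimorphism and $L$ a linearly ordered set. The $\V$-category $\D_L$ has the elements of $L$ as objects, and $\D_L(k,\ell)$ is $U$, $1$, or $0$ according as $k<\ell$, $k=\ell$, or $k>\ell$. For $k<\ell<m$, the composite of $u\in\D_L(k,\ell)$ and $u'\in\D_L(\ell,m)$ is $u$.

For a downset $C\subseteq L$, the presheaf $M_C$ has value $U$ on $C$ and $0$ elsewhere, with action given by the same rule. We write $M_{<\ell}$ when $C=\{k\mid k<\ell\}$. We call $C$ an {\em $\alpha$-cut} if each subset of $C$ of cardinality less than $\alpha$ has a strict upper bound in $C$.
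\end{Def}

Note that $M_{<\ell}$ is the subobject of $Y\ell$ obtained by replacing its value at $\ell$ with $0$.

\begin{lema}\label{cut}
If $C$ is an $\alpha$-cut then $M_C$ is $\alpha$-flat.
\end{lema}
\begin{proof}
The presheaf $M_C$ is the $\alpha$-directed union of the $M_{<k}$ with $k\in C$. Given $k\in C$, choose $k<k'<k''$ in $C$, and let $\iota\colon M_{<k}\to Yk$ and $\iota'\colon M_{<k}\to Yk'$ be the inclusions. Each $u\in U=M_{<k''}(k)$ gives an element $[\iota,u]$ of $M_{<k''}*M_{<k}^\vee$, which $\nu$ sends to the inclusion $M_{<k}\to M_{<k''}$.

For any $u'\in U=M_{<k''}(k')$, the element $u$ is the restriction of $u'$ along $u\in\D_L(k,k')$. Hence $[\iota,u]=[\iota',u']$, which does not depend on $u$. So $[\iota,u]$ descends along $U\to1$ to a witness, and Lemma~\ref{trace} applies.
\end{proof}

\subsection{Comparison at a fixed index}

\begin{lema}\label{section}
Let $N$ be an $\alpha$-flat weight on $\D_L$. Suppose that there is a morphism $X\to N$, with $X$ $\alpha$-presentable, such that $X(\ell)$ and $N(\ell)$ have the same support $\sigma_\ell$ for every $\ell$. If there is a morphism $N\to M_L$, then $U$ has a point.
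\end{lema}
\begin{proof}
Let $V_\ell$ be the largest subobject of $\sigma_\ell$ which is disjoint from $\sigma_k$ for all $k>\ell$. The $V_\ell$ are pairwise disjoint.

Factor $X\to N$ through any $\alpha$-presentable $X'\to N$. By Lemmas~\ref{trace} and~\ref{local}, the latter factors locally through representables; say it factors through $Y\ell$ over $S$. Then $S$ maps to $N(\ell)$, and $S\times X(k)$ maps to $(Y\ell)(k)=0$ for $k>\ell$. So the support of $S$ lies in $V_\ell$.

This has two consequences. First, $1=\sum_\ell V_\ell$. Second, the image of $X'(\ell)\to N(\ell)$ is subterminal over $V_\ell$, since locally on $V_\ell$ this map factors through $(Y\ell)(\ell)=1$. Now $N(\ell)$ is the directed union of these images, and $V_\ell\leq\sigma_\ell$. Hence $N(\ell)\cong1$ over $V_\ell$. The morphism $N\to M_L$ then gives maps $V_\ell\to U$, and these form a point of $U$.
\end{proof}

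\begin{teo}\label{fixed}
Let $\V$ be a Grothendieck topos which is locally $\alpha$-presentable as a closed category and has fewer than $\alpha$ subterminal objects. The following are equivalent:
\begin{enumerate}
\item the terminal object is projective;
\item every $\alpha$-flat weight is an $\alpha$-filtered colimit of Cauchy weights;
\item a $\V$-category is $\alpha$-accessible if and only if it is Cauchy complete and conically $\alpha$-accessible;
\item every $\alpha$-accessible $\V$-category is conically $\alpha$-accessible.
\end{enumerate}
\end{teo}
\begin{proof}
$(1)\Rightarrow(2)$. Let $M$ be $\alpha$-flat and let $f\colon X\to M$ have $\alpha$-presentable domain. A witness for $f$ lifts to a point of $\sum_CX^\vee(C)\times M(C)$. This gives a decomposition $1=\sum_CV_C$ and a factorization of $f$ through $\sum_CV_C\times YC$, which is Cauchy by Lemma~\ref{local}. We conclude by Lemma~\ref{factor}.

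$(2)\Rightarrow(3)$. The Cauchy weights form a set of conically $\alpha$-presentable objects of $\Flat_\alpha(\C)$, which is therefore conically $\alpha$-accessible by (2). It is also Cauchy complete. The converse is Lemma~\ref{recognition}.

$(3)\Rightarrow(4)$ is trivial.

$(4)\Rightarrow(1)$. Let $U\to1$ be an epimorphism, and let $L$ be an $\alpha$-saturated dense linear order without endpoints. Then $L$ and all the sets $\{k\mid k<\ell\}$ are $\alpha$-cuts. By (4), the object $M_L$ of $\Flat_\alpha(\D_L)$ receives a morphism from a conically $\alpha$-presentable object $N$. It suffices to show that $N$ satisfies the hypothesis of Lemma~\ref{section}.

Let $\sigma_\ell$ be the support of $N(\ell)$. As $U\to1$ is epic, $\sigma_\ell$ decreases as $\ell$ increases; the same is true for the supports of any presheaf on $\D_L$. We claim that each $\alpha$-cut $C$ contains some $k$ with
\begin{equation}\label{nojump}
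\sigma_k\leq\bigvee_{\ell\notin C}\sigma_\ell.
\end{equation}
For $k\in C$, define a subfunctor $R_k$ of the Yoneda embedding by $R_k\ell=M_{<k}$ if $k\leq\ell\in C$, and $R_k\ell=Y\ell$ otherwise. Its values are $\alpha$-flat by Lemma~\ref{cut}, so $N*R_k$ is $\alpha$-flat. The $R_k$ increase with $k$ and have union $Y$, so $N$ is the $\alpha$-directed colimit of the $N*R_k$. Hence $N$ is a retract of one of them. But $(N*R_k)(k)$ is a quotient of $\sum_\ell N(\ell)\times(R_k\ell)(k)$, and $(R_k\ell)(k)=0$ for all $\ell\in C$. This proves \eqref{nojump}.

The non-empty fibres of $\ell\mapsto\sigma_\ell$ are convex, and there are fewer than $\alpha$ of them. In each choose a non-empty subset of cardinality less than $\alpha$, cofinal in the fibre if possible, and let $K$ be the union of these subsets. Then $|K|<\alpha$ and, for every $\ell$,
\begin{equation}\label{join}
\sigma_\ell=\bigvee\{\sigma_k\mid k\in K,\ k\geq\ell\}.
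\end{equation}
This is clear if $K$ is cofinal in the fibre of $\ell$. If it is not, that fibre generates an $\alpha$-cut $C$, and \eqref{join} follows from \eqref{nojump} because $K$ meets every fibre above $C$.

Finally, $N$ is an $\alpha$-filtered colimit of $\alpha$-presentable presheaves, and there are fewer than $\alpha$ subterminal objects. So for one of these presheaves $X$, the object $X(k)$ has support $\sigma_k$ for all $k\in K$. By \eqref{join}, $X(\ell)$ has support $\sigma_\ell$ for all $\ell$, as required.
\end{proof}

\begin{es}
Let $\V$ be the topos of $G$-sets for a non-trivial finite group $G$. It has two subterminal objects and $G\to1$ has no section, so (4) fails for every $\alpha$. For $\alpha=\aleph_0$ the proof applies with $U=G$ and $L=\mathbb Q$: the $\V$-category $\Flat_{\aleph_0}(\D_{\mathbb Q})$ is finitely accessible, but not conically so.
\end{es}

\section{Flatness and raising the index of accessibility}\label{raising}

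\subsection{Coloured orders}

Fix an epimorphism $U\to1$, and let $O\leq1$ be the join of the complemented subterminal objects over which $U$ has a section. We construct a $\V$-category $\A$ which can be accessible only if $O=1$. We use the internal language of $\V$.

An {\em order} is an object $A$ with an irreflexive transitive relation $<$ satisfying $x<y\vee x=y\vee y<x$. An {\em embedding} is a map preserving $<$; it is then monic and reflects $<$. We write $\Emb(A,B)\subseteq B^A$ for the object of embeddings. An order $A$ determines two disjoint subterminal objects
$$t(A)=[\,\exists a\,\forall x\ (x\leq a)\,],\qquad n(A)=[\,\forall x\,\exists y\ (x<y)\,].$$
Over $t(A)$ we call the greatest element the {\em top} of $A$. We say that $A$ is {\em admissible} if $t(A)\vee n(A)=1$ and $n(A)\leq O$.

An embedding $f\colon A\to B$ of admissible orders is {\em low} if $A$ has a top $a$ and $f(a)<y$ for some $y\in B$. This property is decidable: it is false over $n(A)$, it is true over $t(A)\wedge n(B)$, and over $t(A)\wedge t(B)$ it says that $f$ does not preserve the top. So low embeddings form a complemented subobject $\Low(A,B)$ of $\Emb(A,B)$.

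\begin{Def}
The $\V$-category $\A$ has the admissible orders as objects, and
$$\A(A,B)=\big(U\times\Low(A,B)\big)+\big(\Emb(A,B)\setminus\Low(A,B)\big).$$
An element of $\A(A,B)$ is thus an embedding which carries a {\em colour} in $U$ exactly when it is low. Embeddings are composed as usual. If $gf$ is low, it takes the colour of $f$ when $f$ is low, and the colour of $g$ otherwise.
\end{Def}

This makes sense, because if $gf$ is low and $f$ is not, then $f$ preserves the top and $g$ is low. Composition is associative, since a low composite of any length takes the colour of the first low factor to be applied. Isomorphisms of orders are never low, so they are the same as the isomorphisms of $\A$.

\begin{prop}\label{Acauchy}
The $\V$-category $\A$ is Cauchy complete.
\end{prop}
\begin{proof}
Let $W$ be a Cauchy weight on $\B$ and let $F\colon\B\to\A$. We must represent the $\V$-functor $\Theta=\widehat\B(W,\A(F-,?))\colon\A\to\V$. By Lemma~\ref{local} there is a jointly epimorphic family $(S_k\to1)$ such that $W$ is a retract of a representable over each $S_k$. Over $S_k$, then, $\Theta$ is a retract of some $\A(A_k,-)$. An idempotent embedding is an identity and carries no colour, so in fact $\Theta\cong\A(A_k,-)$ over $S_k$.

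By the Yoneda lemma we obtain isomorphisms of orders $A_k\cong A_l$ over $S_k\times S_l$, satisfying the cocycle condition. By descent in $\V$ there is an order $A$ which is compatibly isomorphic to $A_k$ over each $S_k$. It is admissible, since admissibility is a local property. The local isomorphisms $\Theta\cong\A(A,-)$ agree on overlaps, and so they glue.
\end{proof}

\begin{prop}\label{Aconical}
The $\V$-category $\A$ is conically accessible.
\end{prop}
\begin{proof}
Present $\V$ by a site with at most $\mu$ arrows, where $\mu$ is infinite, and put $\beta=(2^\mu)^+$. Call a sheaf {\em small} if it has at most $2^\mu$ sections altogether. There are fewer than $\beta$ subterminal objects, and any $2^\mu$ sections of a sheaf generate a small subsheaf. Moreover $\beta$-filtered colimits of sheaves are computed objectwise, so $(-)^K$ preserves them when $K$ is small. We show that $\A$ is conically $\beta$-accessible. By \cite[1.21]{AR94} it is enough to consider $\beta$-directed diagrams.

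{\em Existence of colimits.} Let $(f_{ij}\colon A_i\to A_j)$ be a $\beta$-directed diagram in $\A_0$. Let $T_{ij}$ be the complemented subterminal object over which $A_i$ has a top and $f_{ij}$ preserves it. Then $T_{ik}=T_{ij}\wedge T_{jk}$. The complement of $T_{ij}$ is the join of $n(A_i)$ and of the complemented subterminal object over which $f_{ij}$ is low. The colour of $f_{ij}$ is a section of $U$ over the latter, so $\neg T_{ij}\leq O$.

For fixed $i$, the $T_{ij}$ decrease with $j$ and so are eventually equal to some $T_i$. The $T_i$ increase with $i$ and so are eventually equal to some $T$. After passing to a final subdiagram we may assume that $T_i=T$ for all $i$.

Let $A$ be the colimit of the underlying orders, with coprojections $f_i$. Over $T$ all the $f_{ij}$ preserve tops, so $A$ has a top and the $f_i$ preserve it. Over $\neg T$ every element of $A_i$ lies strictly below an element of $A_j$ for large $j$, so $n(A)=\neg T\leq O$. Thus $A$ is admissible.

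The embedding $f_i$ is low exactly over $t(A_i)\wedge\neg T$. This is also where $f_{ij}$ is low for all large $j$, and the colour of $f_{ij}$ is then independent of $j$. Giving $f_i$ that colour, we obtain a cocone in $\A_0$.

We have $\Emb(A,B)\cong\lim\Emb(A_i,B)$, so to prove that $\A(A,B)\cong\lim\A(A_i,B)$ it remains to compare colours. Over $T$, an embedding $g\colon A\to B$ is low if and only if each $gf_i$ is, and a compatible family of colours is constant. Over $\neg T$, the embedding $g$ carries no colour. There the members of a compatible family $(g_i)$ are also determined by their underlying embeddings: if $g_i=g_jf_{ij}$ is low, then for large $j$ it has the colour of $f_{ij}$. So $A$ is the conical colimit.

{\em Presentability.} Let $K$ be a small admissible order. The maps $\A(K,A_i)\to\A(K,A)$ are monic, because composing with $f_i$ retains the colour of a low embedding. They are also jointly epic. Indeed, the embedding underlying $g\in\A(K,A)$ factors locally through some $g_i\colon K\to A_i$. If $g$ is not low, neither is $g_i$. If $g$ is low, then locally we can increase $i$ until $g_i$ is low, and give it the colour of $g$. In both cases $g=f_ig_i$ in $\A$. Hence $\A(K,A)$ is the colimit of the $\A(K,A_i)$.

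{\em Generation.} Let $A$ be admissible. Consider the small suborders $K\subseteq A$ which contain the top of $A$ over $t(A)$ and satisfy $n(K)\geq n(A)$. These are admissible, and the inclusions between them are nowhere low. Any small subobject of $A$ lies in such a $K$: add the top over $t(A)$, and then, in countably many steps, add for each section local sections strictly above it over $n(A)$. So these suborders form a $\beta$-directed diagram in $\A_0$ with colimit $A$. Up to isomorphism there is only a set of small admissible orders, and this completes the proof.
\end{proof}

\begin{prop}\label{Anoflat}
If $\A$ has $\alpha$-flat colimits for some $\alpha$, then $O=1$.
\end{prop}
\begin{proof}
Take $L=\alpha$ in Definition~\ref{chain}, so that $M:=M_L$ is $\alpha$-flat by Lemma~\ref{cut}. Write $\Delta\xi$ for the constant order on an ordinal $\xi$. Define $F\colon\D_L\to\A$ by $F\xi=\Delta(\xi+1)$, sending $u\in\D_L(\xi,\zeta)$, for $\xi<\zeta$, to the inclusion with colour $u$.

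An element of $\widehat{\D_L}(M,\A(F-,B))$ is a family of maps $\gamma_\xi\colon U\to\A(F\xi,B)$ such that
$$\gamma_\xi(u)=\gamma_\zeta(u')\circ F(u)\qquad\textnormal{for all }\xi<\zeta\textnormal{ and }u,u'\in U.$$
Since $U\to1$ is epic, this says that $\gamma_\xi(u)$ has colour $u$, and that its underlying embedding is independent of $u$ and is the restriction of a single embedding $\Delta\alpha\to B$. Therefore
$$\widehat{\D_L}(M,\A(F-,B))\cong\Emb(\Delta\alpha,B),$$
and $\A(B,B')$ acts on the right-hand side through $\Emb(B,B')$.

Suppose that $A=M*F$ exists. By the Yoneda lemma, the isomorphism $\A(A,B)\cong\Emb(\Delta\alpha,B)$ factors through the map $\A(A,B)\to\Emb(A,B)$, which is therefore monic. Let $B$ be obtained by adding a new top to $A$. The inclusion $A\to B$ is low over $t(A)$, so there the fibre of this map over the inclusion is $U$. Hence the epimorphism $U\times t(A)\to t(A)$ is invertible. As $t(A)$ is complemented, $t(A)\leq O$. Since also $n(A)\leq O$, we get $O=1$.
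\end{proof}

\subsection{Characterization theorem}

\begin{teo}\label{free}
The following are equivalent for a Grothendieck topos $\V$:
\begin{enumerate}
\item for every epimorphism $U\to1$, the complemented subobjects of $1$ over which $U$ has a section cover $1$;
\item for all large enough $\alpha$, every $\alpha$-flat weight is a Cauchy colimit of $\alpha$-filtered colimits of Cauchy weights;
\item a $\V$-category is accessible if and only if it is Cauchy complete and conically accessible.
\end{enumerate}
\end{teo}
\begin{proof}
$(1)\Rightarrow(2)$. Let $\alpha\geq\lambda$ exceed the number of subterminal objects, and let $M\in\PC$ be $\alpha$-flat. For $f\colon X\to M$ with $X$ $\alpha$-presentable, let $\J_f$ be the set of complemented $V\leq1$ over which $f$ factors through a representable.

By Lemmas~\ref{trace} and~\ref{local} there is an epimorphism $\sum_CS_C\to1$ such that $f$ factors through $YC$ over $S_C$. A section of it over a complemented $V$ decomposes $V$ as a coproduct of members of $\J_f$. So $\J_f$ covers $1$, by (1). If $f$ factors through $f'$ then $\J_{f'}\subseteq\J_f$. By the choice of $\alpha$, the intersection $\J$ of all the $\J_f$ is therefore equal to one of them, and so it covers $1$.

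In particular $\C$ has an object $C_0$. For $V\in\J$ put
$$M_V=(V\times M)+(\neg V\times YC_0).$$
The object $V$ is $\alpha$-presentable, since $\V_0(V,E)\cong\Gamma((V\times E)+\neg V)$. Let $X\to M_V$ have $\alpha$-presentable domain. It restricts to a morphism $V\times X\to M$, again with $\alpha$-presentable domain, and over $V$ this factors through some $YC$. Hence $X\to M_V$ factors through $(V\times YC)+(\neg V\times YC_0)$, which is Cauchy by Lemma~\ref{local}.

By Lemma~\ref{factor}, each $M_V$ is an $\alpha$-filtered colimit of Cauchy weights. Since $M\cong M_V$ over $V$, Lemma~\ref{local} shows that $M$ is a Cauchy colimit of the $M_V$.

$(2)\Rightarrow(3)$. Accessible $\V$-categories are Cauchy complete and conically accessible. Conversely, a conically accessible $\V$-category is conically $\alpha$-accessible for arbitrarily large $\alpha$, and we can apply Lemma~\ref{recognition}.

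$(3)\Rightarrow(1)$. Given $U\to1$, the $\V$-category $\A$ is accessible by Propositions~\ref{Acauchy} and~\ref{Aconical}. So $O=1$ by Proposition~\ref{Anoflat}.
\end{proof}

For connected toposes there is no intermediate case.

\begin{cor}\label{connected}
Let $\V$ be a connected Grothendieck topos. If $1$ is projective, then $\alpha$-accessibility and conical $\alpha$-accessibility coincide for every $\alpha\geq\lambda$. Otherwise there is a Cauchy complete and conically accessible $\V$-category which is not accessible.
\end{cor}
\begin{proof}
If $1$ is connected and projective, then (a) holds and Corollary~\ref{terminal} applies. If $1$ is connected and not projective, then (1) of Theorem~\ref{free} fails, because the only complemented subobjects of $1$ are $0$ and $1$.
\end{proof}

\begin{ese}$ $
\begin{enumerate}
\item The second case of Corollary~\ref{connected} occurs for $G$-sets, where $G$ is any non-trivial group. It also occurs for directed graphs, since the terminal graph is covered by a cycle of length two, which has no loop.
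\item Let $\V$ be the topos of sheaves on a non-empty $T_1$ space $Z$. The conditions of Theorem~\ref{kelly} hold if and only if $Z$ is a point. Those of Theorem~\ref{fixed} hold if and only if every open cover is refined by a partition into open sets. Those of Theorem~\ref{free} hold if and only if every open cover is refined by a cover by clopen sets, that is, if and only if $Z$ has a basis of clopen sets. The Cantor space and the ordinal $\omega_1$ show that the three theorems describe three different classes of bases, and the real line belongs to none of them.
\end{enumerate}
\end{ese}

\appendix
\section{Flat colimits for $\V=\mathbf{DGAb}$}\label{DG}

Over chain complexes, flat colimits are generated in \cite[Section~6]{LT22} by the Cauchy colimits together with a new class, called protofiltered. We show that ordinary filtered colimits suffice. The argument follows that of $(1)\Rightarrow(2)$ in Theorem~\ref{free}, with a dualizable object in place of a complemented subterminal one.

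\begin{prop}
Let $\V$ be locally finitely presentable as a closed category, abelian, and generated by dualizable objects. Suppose there is a dualizable $D$ such that $D^*$ is projective and the evaluation $D^*\otimes D\to I$ is epic. Then, for every $\alpha$, each $\alpha$-flat weight is a Cauchy colimit of $\alpha$-filtered colimits of Cauchy weights. Consequently, a $\V$-category is accessible if and only if it is Cauchy complete and conically accessible.
\end{prop}
\begin{proof}
Let $M\in\PC$ be $\alpha$-flat. It is a quotient of a direct sum of weights $D'\otimes YC$ with $D'$ dualizable, and finite sums of these weights are Cauchy. Let $f\colon X\to D\otimes M$ have $\alpha$-presentable domain. By Lemma~\ref{trace}, $f$ corresponds to a map $D^*\to\PC(X,M)\cong M*X^\vee$. As $D^*$ is projective and finitely presentable, this lifts to $N*X^\vee$ for one of the finite sums $N$. So $f$ factors through the Cauchy weight $D\otimes N$. By Lemma~\ref{factor}, $D\otimes M$ is an $\alpha$-filtered colimit of Cauchy weights.

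It remains to recover $M$, which we do by the usual Morita argument. Let $R$ be the monoid $[D,D]\cong D\otimes D^*$, and put $B=D^*\otimes_RD$. Evaluation induces an epimorphism $e\colon B\to I$ such that $e\otimes1=1\otimes e\colon B\otimes B\to B$. If $K$ is the kernel of $e$, then the restriction of this map to $B\otimes K$ is zero and also has image $K$. So $e$ is invertible, and $D$ and $D^*$ are inverse bimodules between $R$ and $I$. Hence $D^*$ is a Cauchy weight on $R$, and $M\cong D^*\otimes_R(D\otimes M)$ is a Cauchy colimit of $D\otimes M$.

The last assertion follows from Lemma~\ref{recognition}, as in Theorem~\ref{free}.
\end{proof}

For $\V=\mathbf{DGAb}$ take $D$ to be the mapping cone of the identity of $\mathbb Z$. For the representations of a finite group $G$ over a field $k$, take $D=kG$. Thus accessibility is conical accessibility plus Cauchy completeness over $kG$-modules, while by Corollary~\ref{connected} this fails over $G$-sets unless $G$ is trivial.

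\end{document}
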